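\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{L-\arabic{condition}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic confidence sequences\\without Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asymptotic confidence sequences allow large-sample inference to be monitored
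continuously. Their basic theorem, due to Waudby-Smith, Arbour, Sinha, Kennedy, and
Ramdas, says that Robbins' Gaussian mixture boundary, scaled by the sample standard
deviation, gives such a sequence for the mean of any i.i.d.\ data with finite variance.
The existing proof couples the data to a Gaussian process through Strassen's strong
invariance principle. This paper proves the same theorem in half a page, from one
derivative, one Gaussian integral, Ville's inequality, and the strong law of large
numbers. By an inequality of Delyon, Robbins' boundary holds for the original partial
sums once time is measured by a suitable random clock, and the strong law shows that
this clock runs at the correct speed. The same supermartingale yields the Lindeberg-type
extension to martingales and, by optional stopping, the theorem that time-uniform
coverage tends to exactly $1-\alpha$. For the latter we no longer need a rate of
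convergence for the variance estimator.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A confidence interval based on the central limit theorem requires little more than a
finite variance, but its sample size must be chosen in advance. A confidence sequence
(CS) may be inspected after every observation, but a computable one requires prior
knowledge, such as a bound on the observations or on their moments. Waudby-Smith et
al.~\cite{WS} combined the two advantages in the notion of an \emph{asymptotic confidence
sequence} (AsympCS). Their main theorem \cite[Theorem 2.2]{WS} gives a closed-form
AsympCS for the mean of i.i.d.\ observations, assuming only a finite variance.

Their proof rests on strong Gaussian approximation, as does much of the work that
followed, for example \cite{BKL,GL,LK,MW}. We show that the theorem has a short proof in
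which nothing is approximated by a Gaussian process. We begin by recalling where the
approximation is used.

\subsection{The route through strong approximation}

Let $S_t$ be the sum of $t$ centered i.i.d.\ variables with variance $\sigma^2$. If the
summands are Gaussian, then $\exp(\lambda S_t-\lambda^2\sigma^2t/2)$ is a martingale for
each $\lambda$. Averaging over $\lambda$ and applying Ville's inequality gives Robbins'
time-uniform bound on $|S_t|$ \cite{Robbins}. With only two moments, this exponential
need not be integrable.

The remedy in \cite{WS} is to change the summands. Strassen's theorem \cite{Strassen64},
proved by Skorokhod embedding, supplies a Gaussian random walk on an enlarged probability
space that stays within $o(\sqrt{t\log\log t})$ of $S_t$. Robbins' bound is applied to
that walk, and the law of the iterated logarithm (LIL) is used when $\sigma$ is replaced
by its estimate. We keep the summands and change the clock $\sigma^2t$ instead.

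\subsection{Contributions and outline}

Section~\ref{sec:iid} states the main theorem of \cite{WS}, with its original hypotheses
and boundary, as Theorem~\ref{thm:main}. Appendix~\ref{app:main} contains the entire
proof. It retains the three elementary ingredients of the original argument, namely the
Gaussian integral, Ville's inequality, and the strong law of large numbers (SLLN). The
embedding, the invariance principle, and the LIL are all replaced by a scalar inequality
of Delyon \cite{Delyon}, which we verify in one line. As a by-product, the nonasymptotic
CS behind the theorem becomes explicit and lives on the original probability space.

The remaining results are not needed for that proof. They show that the simplification
extends to the Lindeberg-type martingale AsympCS \cite[Proposition 2.5]{WS}
(Section~\ref{sec:lindeberg}) and to the sharp coverage theorem \cite[Theorem 2.8]{WS},
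from which we remove a rate assumption (Section~\ref{sec:coverage}).
Section~\ref{sec:related} describes what is borrowed from earlier work.

\section{Asymptotic confidence sequences from a random clock}

Fix $\alpha\in(0,1)$. Let $Y_1,Y_2,\dots$ be real observations, let $\Fcal_t$ be
generated by the first $t$ of them, and write $\EE_t$ for expectation given $\Fcal_t$.
We assume that $\mu_t:=\EE_{t-1}Y_t$ and $\sigma_t^2:=\EE_{t-1}(Y_t-\mu_t)^2$ are almost
surely finite, and set
\[
 X_t:=Y_t-\mu_t,\qquad S_t:=\sum_{i=1}^tX_i,\qquad V_t:=\sum_{i=1}^t\sigma_i^2,\qquad
 \widehat\mu_t:=\frac1t\sum_{i=1}^tY_i .
\]
For i.i.d.\ data, $\mu_t=\mu$ and $\sigma_t^2=\sigma^2$ are constants. The symbol $\sim$
means that the ratio of the two sides tends to one.

\subsection{The definition}

We state \cite[Definition 2.1]{WS} for symmetric intervals, the only kind considered
here.

\begin{definition}[Asymptotic confidence sequences]\label{def:acs}
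The intervals $(\widehat\theta_t\pm B_t)_{t\ge1}$ are a $(1-\alpha)$-\emph{AsympCS} for
$(\theta_t)_{t\ge1}$ if there are random half-widths $B_t^\star$, not necessarily known
to the analyst, such that
\[
 \PP\bigl(\forall t\ge1,\ |\widehat\theta_t-\theta_t|\le B_t^\star\bigr)\ge1-\alpha
 \qquad\text{and}\qquad B_t^\star/B_t\to1\ \text{ almost surely.}
\]
\end{definition}

\subsection{The mean of i.i.d.\ random variables}\label{sec:iid}

We describe the boundary and the clock, and then combine them.

\subsubsection{Robbins' boundary and Ville's inequality}

Let $\phi$ be the standard Gaussian density. For $s\in\RR$ and $u\ge0$, completing the
square gives
\begin{equation}\label{eq:F}
 F(s,u):=\int_\RR e^{\lambda s-\lambda^2u/2}\phi(\lambda)\,d\lambda
 =\frac1{\sqrt{1+u}}\exp\Bigl(\frac{s^2}{2(1+u)}\Bigr).
\end{equation}
Robbins' boundary $b_\rho$ is a level curve of $F$. For $\rho>0$ and $v\ge0$,
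\begin{equation}\label{eq:b}
 F(\rho s,\rho^2v)<\frac1\alpha\quad\Longleftrightarrow\quad
 |s|<b_\rho(v):=\sqrt{\frac{2(v\rho^2+1)}{\rho^2}\log\frac{\sqrt{v\rho^2+1}}{\alpha}} .
\end{equation}
Note that $b_\rho(v)\sim\sqrt{v\log v}$ as $v\to\infty$. Ville's inequality \cite{Ville},
which follows from optional stopping at a first crossing, states that a nonnegative
supermartingale $(M_t)_{t\ge m}$ satisfies $\PP(\sup_{t\ge m}M_t\ge a)\le\EE M_m/a$ for
every $a>0$.

\subsubsection{Delyon's clock}

In place of $V_t$ we measure time by
\begin{equation}\label{eq:U}
 U_t:=\frac13\sum_{i=1}^tX_i^2+\frac23V_t .
\end{equation}
This clock has two useful properties. First, a large observation advances it so far that
$\exp(\lambda S_t-\lambda^2U_t/2)$ is a supermartingale for every real $\lambda$, however
heavy the tails \cite{Delyon,Howard20}. Robbins' calculation therefore applies to $S_t$
itself. Second, the weights in \eqref{eq:U} add up to one, so the SLLN gives
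$U_t\sim\sigma^2t$ and no constant factor is lost.

\subsubsection{The Gaussian mixture AsympCS}

\begin{theorem}[{\cite[Theorem 2.2]{WS}}]\label{thm:main}
Let $Y_1,Y_2,\dots$ be i.i.d.\ with mean $\mu$ and finite variance
$\sigma^2>0$,\footnote{If $\sigma=0$, then $\widehat\mu_t=\mu$ and $B_t=0$ for all $t$,
and the interval is exact. If $\sigma>0$, then almost surely $\widehat\sigma_t>0$ for all
large $t$, so the ratio in Definition~\ref{def:acs} is eventually defined.} and let
$\widehat\sigma_t^2:=\frac1t\sum_{i=1}^tY_i^2-\widehat\mu_t^2$. For every $\rho>0$, the
intervals $(\widehat\mu_t\pm B_t)$ with
\[
 B_t:=\frac{\widehat\sigma_t\,b_\rho(t)}t
 =\widehat\sigma_t\sqrt{\frac{2(t\rho^2+1)}{t^2\rho^2}\log\frac{\sqrt{t\rho^2+1}}\alpha}
\]
are a $(1-\alpha)$-AsympCS for $\mu$. One may take
$B_t^\star:=\sigma\,b_\rho(U_t/\sigma^2)/t$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Our $B_t^\star$ depends on $\mu$ and $\sigma$.
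The one in \cite{WS} depends on these and also on the coupled Gaussian process.
Appendix~\ref{app:mufree} shows that the dependence on $\mu$ can be removed.

\begin{remark}[Why not quote the LIL?]
The Hartman--Wintner LIL \cite{HW} gives another route to Definition~\ref{def:acs}. The
half-width $\max(B_t,|\widehat\mu_t-\mu|)$ always covers $\mu$, and by the LIL it
eventually equals $B_t$. That argument moves the work into the finite-variance LIL, and
it gives $\alpha$ no role. Our proof uses no limit theorem beyond the SLLN, and its
$\alpha$ bounds a crossing probability that is attained in the limit
(Section~\ref{sec:coverage}). See Ge and Liu \cite{GL} for more on the gap between
Definition~\ref{def:acs} and coverage.
\end{remark}

\subsection{Time-varying means under martingale dependence}\label{sec:lindeberg}

The supermartingale property does not use independence. To estimate
$\widetilde\mu_t:=\frac1t\sum_{i=1}^t\mu_i$ from dependent data, we therefore need only a
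substitute for the SLLN. The following three conditions are those of
\cite[Section 2.4]{WS}.

\begin{condition}[Divergent variance]\label{L1}
Almost surely, $V_t\to\infty$.
\end{condition}

\begin{condition}[Lindeberg-type tails]\label{L2}
For some $\kappa\in(0,1)$, and with $0/0:=0$,
\[
 \Sigma:=\sum_{t=1}^\infty
 \frac{\EE_{t-1}\bigl[X_t^2\,\ind(X_t^2>V_t^\kappa)\bigr]}{V_t^\kappa}<\infty
 \quad\text{almost surely.}
\]
\end{condition}

\begin{condition}[Consistent variance estimator]\label{L3}
There are $\Fcal_t$-measurable estimators $\widehat V_t=t\widehat\sigma_t^2\ge0$ with
$\widehat V_t/V_t\to1$ almost surely.
\end{condition}

\begin{proposition}[{\cite[Proposition 2.5]{WS}}]\label{prop:lindeberg}
Under Conditions~\ref{L1}--\ref{L3} and for every $\rho>0$, the intervals
$(\widehat\mu_t\pm b_\rho(\widehat V_t)/t)$ are a $(1-\alpha)$-AsympCS for
$\widetilde\mu_t$. One may take $B_t^\star:=b_\rho(U_t)/t$.
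\end{proposition}

The original proof invokes Strassen's invariance principle for martingales
\cite{Strassen67}. Ours, in Appendix~\ref{app:lindeberg}, only has to check that
$U_t\sim V_t$.

\subsection{Sharp asymptotic coverage}\label{sec:coverage}

Suppose now that monitoring starts at time $m$. For a constant $c>0$, tune the boundary
by
\[
 \rho_m^2:=\frac{c}{\widehat V_m\log(m\vee e)},
\]
with $\rho_m:=1$ if $\widehat V_m=0$. The choice in \cite{WS} is
$c=-2\log\alpha+\log(-2\log\alpha)+1$.

\begin{theorem}[Sharp coverage without a rate condition]\label{thm:coverage}
Assume Conditions~\ref{L1}--\ref{L3}. Alternatively, assume the setting of
Theorem~\ref{thm:main} and put $\widehat V_t:=t\widehat\sigma_t^2$. In either case,
\[
 \lim_{m\to\infty}\PP\Bigl(\forall t\ge m,\
 |\widehat\mu_t-\widetilde\mu_t|<b_{\rho_m}(\widehat V_t)/t\Bigr)=1-\alpha .
\]
\end{theorem}

This contains \cite[Theorem 2.8]{WS}, which assumes Conditions~\ref{L1} and~\ref{L2}
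together with the rate $\widehat V_t-V_t=o(V_t^\eta)$ for some $\eta\in(0,1)$. It also
covers i.i.d.\ data with only two moments.

The proof is in Appendix~\ref{app:coverage}. Ville's inequality has three sources of
slack: the supermartingale may drift down, jump past the threshold, or keep some value on
paths that never cross. We show that all three vanish as $m\to\infty$, which identifies
the limit without reference to Brownian motion.

\subsection{Relationship to earlier work}\label{sec:related}

\subsubsection{Relationship to self-normalized concentration}

The nonasymptotic half of our argument is known. Inequality \eqref{eq:delyon} below and
the clock \eqref{eq:U} are due to Delyon \cite[Proposition 12]{Delyon}, and the
supermartingale appears in Howard et al.~\cite[Lemma 3(f)]{Howard20}. Gaussian mixing
goes back to Robbins \cite{Robbins} and was developed for random clocks in
\cite{dlPKL,Howard21}. The bound \eqref{eq:exact} is an instance of these results,
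although we prove it in full.

The closest statistical use we know is by Wang and Ramdas \cite{WR}, who invert Delyon's
supermartingale to obtain a CS when a bound on the variance is known. Ramdas and
Martinez-Taboada \cite{RM} use related supermartingales to obtain nonasymptotic CSs of
asymptotically optimal width, given a known bound on a moment of order greater than two.
Ruf and Waudby-Smith \cite{RW} give concentration inequalities for strong laws and LILs.
What we add is the observation that \eqref{eq:exact} already supplies the CS required by
Definition~\ref{def:acs}. Its dependence on the unknown mean and variance, an obstacle in
nonasymptotic work, is harmless there. We are not aware of an earlier proof of
Theorem~\ref{thm:main} along these lines.

\subsubsection{Relationship to other proofs of sharp coverage}

Robbins and Siegmund \cite{RS}, Bibaut et al.~\cite{BKL}, and \cite{WS} obtain limiting
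crossing probabilities by passing to Brownian motion. Gnettner and Kirch \cite{GK} avoid
strong approximation by combining the functional central limit theorem with
H\'ajek--R\'enyi inequalities, and they need only a consistent variance estimator. Their
boundaries for $S_t$ must grow at least like $t^{1/2+\eps}$, which excludes $b_\rho$.
The division of the slack in Ville's inequality into three terms is the classical
optional stopping calculation, recently stated as a general identity by de la Pe\~na et
al.~\cite{dlP26}. Our part is to bound those terms for the mixture of Delyon's
supermartingales.

\section{Conclusion}

The Gaussian mixture AsympCS follows from a finite-sample inequality and a law of large
numbers for its clock. The same inequality handles martingale dependence, and it is tight
enough to give the exact limiting coverage. We have not revisited the other boundaries or
the causal applications in \cite{WS}. Strong approximation also remains useful for data
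without martingale structure, such as the time series in \cite{GL}.

\appendix

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

There are three steps. Only the last uses the i.i.d.\ assumption.

\paragraph{Step 1: A supermartingale.}
The function $g(x):=(1+x+x^2/3)\,e^{-x+x^2/6}$ has derivative
$g'(x)=(x^3/9)\,e^{-x+x^2/6}$, so its minimum is $g(0)=1$. That is,
\begin{equation}\label{eq:delyon}
 e^{x-x^2/6}\le1+x+x^2/3\qquad\text{for all }x\in\RR .
\end{equation}
Put $x=\lambda X_t$. Since $\EE_{t-1}X_t=0$ and $\EE_{t-1}X_t^2=\sigma_t^2$,
\begin{equation}\label{eq:onestep}
 \EE_{t-1}\,e^{\lambda X_t-\lambda^2X_t^2/6}\le1+\lambda^2\sigma_t^2/3
 \le e^{\lambda^2\sigma_t^2/3}.
\end{equation}
As $(U_t-U_{t-1})/2=X_t^2/6+\sigma_t^2/3$, this says that
$\exp(\lambda S_t-\lambda^2U_t/2)$ is a supermartingale starting at one, for every
$\lambda\in\RR$.

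\paragraph{Step 2: Mixing.}
Fix $r>0$, replace $\lambda$ by $r\lambda$, and integrate against $\phi$. By \eqref{eq:F}
and Tonelli's theorem, $F(rS_t,r^2U_t)$ is a nonnegative supermartingale starting at one.
Ville's inequality and \eqref{eq:b} give
\begin{equation}\label{eq:exact}
 \PP\bigl(\forall t\ge1,\ |S_t|<b_r(U_t)\bigr)\ge1-\alpha .
\end{equation}

\paragraph{Step 3: The strong law.}
Take $r=\rho/\sigma$. Then $b_r(U_t)=\sigma b_\rho(U_t/\sigma^2)=tB_t^\star$ and
$S_t=t(\widehat\mu_t-\mu)$, so \eqref{eq:exact} is the coverage requirement of
Definition~\ref{def:acs}. By the SLLN, $U_t/\sigma^2\sim t$ and
$\widehat\sigma_t\to\sigma$ almost surely. Since $b_\rho(v)\sim\sqrt{v\log v}$,
\[
 \frac{B_t^\star}{B_t}=\frac{\sigma}{\widehat\sigma_t}\cdot
 \frac{b_\rho(U_t/\sigma^2)}{b_\rho(t)}\to1\qquad\text{almost surely,}
\]
which is the other requirement. \qed

\subsection{Proof of Proposition~\ref{prop:lindeberg}}\label{app:lindeberg}

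We start with a standard truncation argument. Part (a) is all that is needed here, and
parts (b) and (c) are used in Appendix~\ref{app:coverage}. Let $P_t$ be a regular
conditional law of $X_t$ given $\Fcal_{t-1}$, and put
$T_t(y):=\int x^2\,\ind(x^2>y)\,P_t(dx)$.

\begin{lemma}[Behavior of the clock]\label{lem:clock}
Suppose that Conditions~\ref{L1} and~\ref{L2} hold, or that the data are i.i.d.\ with
$0<\sigma^2<\infty$. Then almost surely, as $n\to\infty$,
\begin{enumerate}
\item[(a)] $U_n\sim V_n$;
\item[(b)] $\sum_{t\le n}T_t(\eps V_n)=o(V_n)$ for every $\eps>0$;
\item[(c)] $V_n\sim V_{n-1}$ and $\log V_n=O(\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the i.i.d.\ case $V_n=\sigma^2n$, so (a) is the SLLN, (b) is dominated convergence,
and (c) is clear.

In the other case, let $e_t:=T_t(V_t^\kappa)$. Condition~\ref{L2} gives
\begin{equation}\label{eq:tails}
 \sum_{t\le n}e_t\le\Sigma V_n^\kappa=o(V_n).
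\end{equation}
This implies (b), because $V_t^\kappa\le\eps V_n$ for all $t\le n$ once $n$ is large.
Next, $\sigma_t^2\le V_t^\kappa+e_t\le(1+\Sigma)V_t^\kappa$. Hence $\sigma_n^2=o(V_n)$
and $V_n^{1-\kappa}\le(1+\Sigma)n$, which gives (c).

For (a), let $Z_t:=X_t^2\,\ind(X_t^2\le V_t^\kappa)$, so that
$\EE_{t-1}Z_t=\sigma_t^2-e_t$ and $\EE_{t-1}Z_t^2\le V_t^\kappa\sigma_t^2$. The
conditional variances of the martingale differences $(Z_t-\EE_{t-1}Z_t)/(1+V_t)$ sum to
at most
\[
 \sum_{t\ge1}\sigma_t^2(1+V_t)^{\kappa-2}\le\int_0^\infty(1+v)^{\kappa-2}\,dv
 =\frac1{1-\kappa}.
\]
Their series is thus bounded in $L^2$ and converges almost surely. Kronecker's lemma and
\eqref{eq:tails} yield $\sum_{t\le n}Z_t=V_n+o(V_n)$. Finally,
$\sum_t\PP(Z_t\ne X_t^2\mid\Fcal_{t-1})\le\Sigma<\infty$, so $Z_t=X_t^2$ for all large
$t$ by the conditional Borel--Cantelli lemma (see \cite[Chapter 2]{HH} for these
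standard tools). Therefore $\sum_{t\le n}X_t^2\sim V_n$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lindeberg}]
Since $S_t=t(\widehat\mu_t-\widetilde\mu_t)$, the coverage requirement is
\eqref{eq:exact} with $r=\rho$. By Lemma~\ref{lem:clock}(a) and Condition~\ref{L3},
$U_t\sim\widehat V_t\to\infty$ almost surely, so $b_\rho(U_t)\sim b_\rho(\widehat V_t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coverage}}\label{app:coverage}

We need two lemmas. The first is a crude form of the union bound over geometric scales
used in \cite{DR,Howard21}. For $A>0$, let
\[
 G_A:=\Bigl\{(s,u):\ u\ge0,\
 |s|\le\sqrt{1+u}\,\bigl[A+2+2\log\bigl(1+\log_4(1+u)\bigr)\bigr]\Bigr\}.
\]
What matters is that $s^2=o(u\log u)$ uniformly on $G_A$ as $u\to\infty$.

\begin{lemma}[An envelope]\label{lem:envelope}
Let $(s_t,u_t)$ start at $(0,0)$, with $u_t\ge0$, and suppose that
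$\exp(\lambda s_t-\lambda^2u_t/2)$ is a supermartingale for every $\lambda\in\RR$. Then
the whole path lies in $G_A$ with probability at least $1-4e^{-A}$.
\end{lemma}

\begin{proof}
For each integer $k\ge0$, apply Ville's inequality with $\lambda=\pm2^{-k}$ and threshold
$e^A(k+1)^2$. Outside an event of probability at most
$2e^{-A}\sum_k(k+1)^{-2}<4e^{-A}$,
\[
 |s_t|\le2^k\bigl[A+2\log(k+1)+4^{-k}u_t/2\bigr]\qquad\text{for all $k$ and $t$.}
\]
Choose $k=\lfloor\log_4(1+u_t)\rfloor$.
\end{proof}

The second lemma says that \eqref{eq:onestep} is nearly an equality for small increments.
Let $h(x):=\min(x^2,x^4)$.

\begin{lemma}[Drift and upward jumps]\label{lem:onestep}
There is an absolute constant $C$ such that, for every centered $Z$ with variance
$v<\infty$, the variable $R:=\exp(Z-Z^2/6-v/3)$ satisfies
\[
 R\le e^{3/2},\qquad 1-\EE R\le C\,\EE h(Z),\qquad \EE(R-1)_+^4\le C\,\EE h(Z).
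\]
\end{lemma}

\begin{proof}
The first bound holds because $x-x^2/6\le3/2$. The function $(e^{x-x^2/6}-1)_+^4$ is
bounded and is $O(x^4)$ at zero, so it is at most a multiple of $h$. This gives the third
bound.

For the second, put $\ell:=\EE h(Z)$. The gap between the two sides of \eqref{eq:delyon}
is $O(x^2)$ at infinity. It is $O(x^4)$ at zero, since $g'(x)=O(x^3)$. So it is at most
$C_0h(x)$ for an absolute constant $C_0$, and
\[
 1-\EE R\le1-e^{-v/3}(1+v/3)+C_0\ell\le\min(1,v^2)+C_0\ell ,
\]
where we used $e^{-y}\ge\max(0,1-y)$. Splitting $\EE Z^2$ at $|Z|=1$ and applying the
Cauchy--Schwarz inequality gives $v\le\sqrt\ell+\ell$. Hence $\min(1,v^2)\le4\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coverage}]
Restart and rescale the process at time $m$. For $t\ge m$, let
\[
 s_t:=\rho_m(S_t-S_m),\qquad u_t:=\rho_m^2(U_t-U_m),\qquad
 M_t(\lambda):=e^{\lambda s_t-\lambda^2u_t/2},\qquad M_t:=F(s_t,u_t),
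\]
and for $t>m$ let $\ell_t:=\int h(\rho_mx)\,P_t(dx)$. All of these depend on $m$. Because
$\rho_m$ is $\Fcal_m$-measurable, \eqref{eq:onestep} holds for $t>m$ with $\lambda\rho_m$
in place of $\lambda$. So $M_t(\lambda)$ and $M_t$ are supermartingales starting at one.
By Lemma~\ref{lem:clock}(a) and the consistency of $\widehat V_m$,
\begin{equation}\label{eq:y}
 y_m:=\rho_m^2U_m\sim c/\log m\qquad\text{almost surely.}
\end{equation}
Steps 1 and 2 find the limiting crossing probabilities of $M_t$, and Step 3 transfers
them to the intervals in the theorem.

\medskip\noindent\textbf{Step 1: The increments are negligible.}
Fix $K>0$ and let $N:=\min\{t>m:u_t\ge K\}$, which is almost surely finite. We claim that
\[
 \Lambda_m:=\sum_{m<t\le N}\ell_t\to0\qquad\text{almost surely as }m\to\infty .
\]
We have $\rho_m^2U_{N-1}<K+y_m$, and $V_N\sim U_{N-1}$ by Lemma~\ref{lem:clock}(a,c).
Thus $\limsup_m\rho_m^2V_N\le K$. On each sample path, bound $h(\rho_mx)$ by
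$\rho_m^4\eps V_Nx^2$ when $x^2\le\eps V_N$, and by $\rho_m^2x^2$ otherwise. This gives
\[
 \Lambda_m\le\eps(\rho_m^2V_N)^2+\rho_m^2\sum_{t\le N}T_t(\eps V_N).
\]
By Lemma~\ref{lem:clock}(b), $\limsup_m\Lambda_m\le\eps K^2$ for every $\eps>0$, which
proves the claim.

\medskip\noindent\textbf{Step 2: Ville's inequality becomes an equality.}
We show that for every $a>1$,
\begin{equation}\label{eq:limit}
 p_m(a):=\PP\Bigl(\sup_{t\ge m}M_t\ge a\Bigr)\to\frac1a .
\end{equation}
Ville's inequality gives $p_m(a)\le1/a$. For the lower bound, fix $A,K,\delta>0$ and let
\[
 \tau:=\min\Bigl\{t\ge m:\ M_t\ge a,\ \text{ or }\ u_t\ge K,\ \text{ or }\
 \textstyle\sum_{i=m+1}^{t+1}\ell_i>\delta\Bigr\}.
\]
This is a stopping time because $\ell_{t+1}$ is $\Fcal_t$-measurable. It satisfies
$\tau\le N$ and $\sum_{m<t\le\tau}\ell_t\le\delta$.

For $m<t\le\tau$ we have $M_{t-1}<a$ and $u_{t-1}<K$. By \eqref{eq:F}, $|s_{t-1}|\le L$
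for a constant $L=L(a,K)$, and so $M_{t-1}(\lambda)\le e^{L|\lambda|}$. Given
$\Fcal_{t-1}$, the ratio $M_t(\lambda)/M_{t-1}(\lambda)$ is the variable $R$ of
Lemma~\ref{lem:onestep} with $Z=\lambda\rho_mX_t$, and
$\EE_{t-1}h(Z)\le(1+\lambda^4)\ell_t$. Integrate the bounds of that lemma against $\phi$,
using Jensen's inequality for the fourth power. On the event
$\{t\le\tau\}\in\Fcal_{t-1}$, we obtain
\[
 M_t\le e^{3/2}a,\qquad M_{t-1}-\EE_{t-1}M_t\le C'\ell_t,\qquad
 \EE_{t-1}(M_t-M_{t-1})_+^4\le C'\ell_t,
\]
where $C':=C\int e^{4L|\lambda|}(1+\lambda^4)\phi(\lambda)\,d\lambda$ depends only on $a$
and $K$. The stopped process is bounded, and
$(M_\tau-a)_+^4\le\sum_{m<t\le\tau}(M_t-M_{t-1})_+^4$. Summing over $t$ therefore gives
\[
 \EE M_\tau\ge1-C'\delta\qquad\text{and}\qquad\EE(M_\tau-a)_+\le(C'\delta)^{1/4}.
\]

Now consider paths with $M_\tau<a$. If $u_\tau<K$, then $\tau+1\le N$ and the third
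stopping condition forces $\Lambda_m>\delta$. If $u_\tau\ge K$ and the path lies in
$G_A$, then
\[
 M_\tau\le\gamma(A,K):=\sup\{F(s,u):(s,u)\in G_A,\ u\ge K\}.
\]
Since $F(s,u)=u^{-1/2+o(1)}$ uniformly on $G_A$, we have $\gamma(A,K)\to0$ as
$K\to\infty$. Combining these bounds with Lemma~\ref{lem:envelope},
\[
 1-C'\delta\le\EE M_\tau\le a\,p_m(a)+(C'\delta)^{1/4}
 +a\,\PP(\Lambda_m>\delta)+4ae^{-A}+\gamma(A,K).
\]
Let $m\to\infty$, then $\delta\to0$, then $K\to\infty$, and finally $A\to\infty$. By
Step~1, this gives $\liminf_mp_m(a)\ge1/a$ and proves \eqref{eq:limit}.

\medskip\noindent\textbf{Step 3: Passing to the observed intervals.}
By \eqref{eq:b}, the interval at time $t\ge m$ misses $\widetilde\mu_t$ exactly when
$\widehat M_t:=F(\rho_mS_t,\rho_m^2\widehat V_t)\ge1/\alpha$. Once $U_m>0$, we can write
\[
 \widehat M_t=F\bigl(s_t+x_m,\ \theta_t(u_t+y_m)\bigr),\qquad
 x_m:=\rho_mS_m,\quad\theta_t:=\widehat V_t/U_t .
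\]
Almost surely, $y_m\to0$ and $\sup_{t\ge m}|\theta_t-1|\to0$. Lemma~\ref{lem:envelope},
applied to $(S_t,U_t)_{t\ge0}$ with $A\to\infty$, shows that $S_m^2=o(U_m\log U_m)$
almost surely. By \eqref{eq:y} and Lemma~\ref{lem:clock}(a,c), it follows that
$x_m^2=o(\log U_m/\log m)=o(1)$.

As $(x,y,\theta)\to(0,0,1)$ with $y\ge0$, the function $F(s+x,\theta(u+y))$ converges to
$F(s,u)$ uniformly on $G_A$. Indeed, both are $u^{-1/2+o(1)}$ on $G_A$ as $u\to\infty$,
uniformly over $|x|\le1$, $y\in[0,1]$, and $\theta\in[1/2,2]$. The part of $G_A$ where
$u$ is at most a given constant is compact, and there uniform continuity applies. Using
Lemma~\ref{lem:envelope} and letting $A\to\infty$, we conclude that
$\sup_{t\ge m}|\widehat M_t-M_t|\to0$ in probability. Hence, for
$0<\eps<\alpha^{-1}-1$,
\[
 p_m(\alpha^{-1}+\eps)-o(1)\le\PP\bigl(\exists t\ge m:\widehat M_t\ge1/\alpha\bigr)
 \le p_m(\alpha^{-1}-\eps)+o(1).
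\]
Apply \eqref{eq:limit} and let $\eps\to0$. The miscoverage probability tends to $\alpha$.
\end{proof}

\section{Additional discussion}

\subsection{A nonasymptotic half-width that does not involve the mean}\label{app:mufree}

Definition~\ref{def:acs} allows $B_t^\star$ to depend on $\mu$. In
Theorem~\ref{thm:main} one can nevertheless choose it to be computable from the data and
$\sigma$ alone. The process
\[
 t^{-3/2}S_t^2+\sigma^2\sum_{i>t}i^{-3/2},\qquad t\ge1,
\]
is a nonnegative supermartingale with initial mean less than $3\sigma^2$. By Ville's
inequality, with probability at least $1-\alpha/2$ we have
$S_t^2/t\le6\sigma^2\sqrt t/\alpha$ for all $t$. Since
$\sum_{i\le t}X_i^2=t\widehat\sigma_t^2+S_t^2/t$, on this event
\[
 U_t\le U_t':=\frac{t(\widehat\sigma_t^2+2\sigma^2)}3+\frac{2\sigma^2\sqrt t}\alpha
 \qquad\text{for all }t .
\]
Let $\overline b_\rho$ be the boundary \eqref{eq:b} at level $\alpha/2$, which is
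increasing in its argument. By \eqref{eq:exact} at level $\alpha/2$ and a union bound,
$\widehat\mu_t\pm\sigma\,\overline b_\rho(U_t'/\sigma^2)/t$ is a nonasymptotic
$(1-\alpha)$-CS for $\mu$. Its half-width is almost surely asymptotic to $B_t$, because
$U_t'\sim\sigma^2t$ and $\overline b_\rho(v)\sim\sqrt{v\log v}$.

\end{document}
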